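# Local-global limits by compactifying the disjoint union

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hatami, Lovász and Szegedy proved that every locally-globally convergent sequence of bounded-degree graphs converges to a graphing. We give a short elementary proof. The limit is the closure of the disjoint union of the graphs in a product of finite sets, and convergence follows because an optimal colouring stays optimal in the limit. The proof uses no regularization lemma, no space of infinite rooted graphs and no ultraproduct. In an independent last section we show that the limiting statistics cannot always be attained exactly, which answers a question of the same authors.

## 1. The theorem and its known proofs

Fix $d\ge1$. All graphs are simple and nonempty, with degrees at most $d$. A *graphing* $\mathcal G$ is a graph with Borel edge set on a Polish space $X$, together with a Borel probability measure $\mu$ such that

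$$\int_A e(x,B)\,d\mu(x)=\int_B e(x,A)\,d\mu(x)\qquad\text{for all Borel }A,B\subseteq X. \tag{1}$$

Here $e(x,B)$ is the number of neighbours of $x$ in $B$. A finite graph with the uniform measure is a graphing.

A *$k$-colouring* is a Borel map $c:X\to[k]$, not necessarily proper. Let $P_{\mathcal G,r}[c]$ be the distribution of the isomorphism type of the rooted, coloured $r$-ball around a $\mu$-random vertex. There are finitely many types, so this distribution lies in a finite-dimensional simplex $\Delta_{r,k}$. We write $|p-q|$ for total variation distance in this simplex, and put

$$Q_{\mathcal G,r,k}=\{P_{\mathcal G,r}[c]: c\text{ is a $k$-colouring of }\mathcal G\}.$$

A sequence $(G_n)$ of finite graphs is *locally-globally convergent* if $Q_{G_n,r,k}$ converges in Hausdorff distance for all $r,k$ [BR, HLS].

**Theorem 1** ([HLS, Theorem 3.2]). *If $(G_n)$ is locally-globally convergent, then there is a graphing $\mathcal G$ such that $Q_{G_n,r,k}\to Q_{\mathcal G,r,k}$ in Hausdorff distance for all $r,k$.*

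### Previous proofs

The proofs I know follow two routes.

1. **Regularization** ([HLS, §§4–6]; see also [L1, Chapter 19]). A regularization lemma gives each graph a colouring, with boundedly many colours, from which the statistics of every $k$-colouring can be approximately recovered. One decorates the graphs with these colourings and takes a weak limit on the space of decorated rooted graphs. Four further lemmas show that the result is a graphing, identify its components with the sampled rooted graphs, and prove the two Hausdorff inclusions.

2. **Ultraproducts.** One constructs an ultraproduct of measure spaces or measure algebras and computes its statistics. One then passes to a separable invariant subalgebra and realizes it on a standard space, keeping track of fixed-point sets so that balls do not collapse. This route is sketched in [HLS, §9]. For group actions it is due to Abért and Elek [AE], with a variant by Tucker-Drob [TD] and a simplification by Carderi [C]. For graphs and hypergraphs see [CGS] and [T, §2].

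### What is new

Section 2 is a new, complete proof of Theorem 1. It makes two simplifications.

* The finite graphs are placed densely inside the limit graph, as unions of its components. Only the measure varies with $n$, and the local structure of the limit is obtained by continuity.
* For each rational target $p$ we colour each $G_n$ so that its statistics are as close to $p$ as possible. Passing this optimality to the limit replaces the regularization lemma and proves both Hausdorff inclusions at once.

Section 3 compares the proofs and credits the borrowed ideas. Section 4, which is not needed for Theorem 1, answers [HLS, Question 9.1] in the negative.

### Prerequisites

We use two textbook facts about a closed subset $X$ of a countable product of finite sets. Such a space is compact and metrizable.

**(F1)** Every sequence of Borel probability measures on $X$ has a weakly convergent subsequence.

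**(F2)** Given a Borel probability measure $\mu$, a Borel map $c:X\to[k]$ and $\varepsilon>0$, there is a continuous $f:X\to[k]$ with $\mu\{f\ne c\}<\varepsilon$.

Fact (F2) holds because the clopen sets form an algebra generating the Borel sets, so each colour class can be approximated in measure by a clopen set.

## 2. Proof of Theorem 1

Let $V$ be the vertex set of the disjoint union of the $G_n$. Greedily partition the edges into $2d$ matchings. Let $s_i:V\to V$ swap the ends of each edge of the $i$th matching and fix all other vertices. These involutions generate a countable group $\Gamma$, whose elements permute each $V(G_n)$. Let $W_r\subseteq\Gamma$ be the finite set of products of at most $r$ of the $s_i$.

**Step 1: the space.** Choose the following countably many colourings of $V$.

* **(a)** For all $r,k$ and each rational point $p\in\Delta_{r,k}$, a $k$-colouring $c_p$ whose restriction to each $G_n$ minimizes $|p-P_{G_n,r}[c]|$ over all $k$-colourings $c$ of $G_n$.
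* **(b)** For each $g\in\Gamma$, a $3$-colouring $c_g$ with $c_g(gv)\ne c_g(v)$ whenever $gv\ne v$. To obtain it, properly colour each nontrivial cycle of the permutation $g$.
* **(c)** For each $v\in V$, a $2$-colouring with $\{v\}$ as a colour class.

Let $F$ be the countable set of all $c\circ g$, where $c$ is on this list and $g\in\Gamma$. By (c), the map $v\mapsto(f(v))_{f\in F}$ is injective, so we may regard $V$ as a subset of $\prod_{f\in F}f(V)$. **Let $X$ be the closure of $V$.**

Each $f\in F$ extends continuously to $X$ as the coordinate $x\mapsto x_f$. Each $g\in\Gamma$ extends continuously by the formula $(gx)_f=x_{f\circ g}$. This map sends $V$ to $V$, hence $X$ to $X$. Since $V$ is dense, the extensions form an action of $\Gamma$ on $X$.

**Step 2: the graph.** Join $x\in X$ to $s_ix$ whenever $s_ix\ne x$. This defines a symmetric Borel edge set, and each $G_n$ is a union of components of the resulting graph.

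For $g\in\Gamma$, consider the clopen set $U=\{x:c_g(gx)=c_g(x)\}$. It contains every fixed point of $g$. By (b), $g$ fixes every point of $U\cap V$. This set is dense in $U$, so $g$ fixes every point of $U$. Thus the fixed-point set of $g$ is clopen, and therefore so is $\{x:gx=hx\}$ for all $g,h\in\Gamma$. This has two consequences.

* **(i)** *For each $x$, at most $d$ indices $i$ have $s_ix\ne x$, and they give distinct neighbours.* Indeed, the set of points where this fails is open and misses $V$, so it is empty.
* **(ii)** *For a continuous colouring $f$, the type of the coloured $r$-ball at $x$ is a locally constant function of $x$.* Indeed, the ball has vertex set $W_rx$. Its type is determined by the colours $f(gx)$ and by which of the equations $gx=hx$ hold, for $g,h\in W_{r+1}$.

**Step 3: the measure.** Let $\mu_n$ be the uniform measure on $V(G_n)\subseteq X$. The sets $Q_{G_n,r,k}$ converge, so it suffices to prove the theorem along a subsequence. By (F1) we may therefore assume that $\mu_n\to\mu$ weakly.

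Each $s_i$ is continuous and preserves every $\mu_n$, so it preserves $\mu$. By (i),

$$\int_A e(x,B)\,d\mu(x)=\sum_i\mu\{x\in A:\ s_ix\in B,\ s_ix\neq x\}.$$

Applying $s_i$ to the $i$th set exchanges the roles of $A$ and $B$. This proves (1), so our graph with the measure $\mu$ is a graphing $\mathcal G$.

**Step 4: optimal colourings stay optimal.** Fix $r,k$. Write $P_n,Q_n$ for $P_{G_n,r},Q_{G_n,r,k}$, and $P,Q$ for $P_{\mathcal G,r},Q_{\mathcal G,r,k}$. By (ii) and weak convergence, $P_n[f]\to P[f]$ for every continuous $f:X\to[k]$.

Let $p\in\Delta_{r,k}$ be rational. For continuous $f$, (a) gives $|p-P_n[c_p]|\le|p-P_n[f]|$. Since $c_p$ is also continuous, letting $n\to\infty$ yields

$$|p-P[c_p]|\le|p-P[f]|. \tag{2}$$

Invariance of $\mu$ shows that any two $k$-colourings $c,f$ satisfy

$$|P[c]-P[f]|\le\mu\{x: c\ne f\text{ somewhere on }W_rx\}\le|W_r|\,\mu\{c\ne f\}.$$

So by (F2), inequality (2) holds for every Borel $k$-colouring $f$. Hence

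$$\operatorname{dist}(p,Q_n)=|p-P_n[c_p]|\ \longrightarrow\ |p-P[c_p]|=\operatorname{dist}(p,Q).$$

These distance functions are $1$-Lipschitz in $p$, and rational points are dense in the compact simplex. The convergence is therefore uniform over all $p\in\Delta_{r,k}$. Taking $p\in Q$ and $p\in Q_n$ gives

$$d_{\rm Hausdorff}(Q_n,Q)\le\sup_p\bigl|\operatorname{dist}(p,Q_n)-\operatorname{dist}(p,Q)\bigr|\longrightarrow0.\qquad\blacksquare$$

**Remark.** Convergence of $(G_n)$ was used only to justify passing to a subsequence. The argument therefore also proves that every sequence of finite graphs with degrees at most $d$ has a subsequence converging locally-globally to a graphing. We did not assume that the graphs are connected or that their orders tend to infinity.

## 3. Comparison and credit

| Task | Regularization proof | Ultraproduct proofs | This proof |
|---|---|---|---|
| Obtain a Polish vertex space | Topologize isomorphism classes of decorated rooted graphs | Ultraproduct, separable subalgebra, point realization | Take the closure of $V$ |
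| Retain enough colourings | Regularization lemma, with bounds uniform over graphs | Compute the ultraproduct's statistics, then select a dense family | Choose minimizers in finite sets |
| Show that the limit has the right balls | Prove that labels are almost surely distinct, then identify components | Carry fixed-point sets through the ultraproduct and its factor | Fixed-point sets are clopen |
| Prove Hausdorff convergence | Two approximation lemmas | Compare the sequence with the ultraproduct, then the ultraproduct with its factor | Pass one inequality to the limit |

The saving over [HLS] is that the theory of decorated local limits (§4), the regularization lemma (§5), and the identification of components (Lemma 6.2) are not needed. The saving over the ultraproduct proofs is that no nonseparable object is built. There is then no Loeb measure or ultraproduct algebra to construct, and no point-realization theorem to invoke.

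Several ingredients have earlier sources.

* Taking a weak limit after recording countably many colourings, and using (F2), come from [HLS].
* Elek [E] used involutions from an edge colouring, together with separating vertex colourings, to represent Benjamini–Schramm limits.
* The idea that countably many colourings suffice also underlies the separable reduction in [AE].
* The three-colour argument for fixed points is classical for Stone–Čech compactifications [Kat, F].
* Alekseev and Finn-Sell [AF] put measures on the nonmetrizable Stone–Čech boundary of a disjoint union of graphs. Lovász [L2] compactifies a given graphing.

## 4. A complement: exact attainment fails

Our graphing attains the optimum for countably many targets $p$. Thornton [T] shows that any countable set of limiting statistics can be attained in a suitable limit. Question 9.1 of [HLS] asks whether they can all be attained at once, that is, whether the limit can be chosen with every $Q_{\mathcal G,r,k}$ closed. I know of no earlier answer.

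**Theorem 2.** *Let $d\ge4$. Let $\mathcal G$ be any graphing that is the local-global limit of a sequence of square grids on $(\mathbb Z/n)^2$, with $3\mid n$ and $n\to\infty$. Then $Q_{\mathcal G,2,72}$ is not closed.*

Convergent sequences of this kind exist by the remark in Section 2. The proof encodes rotations using bounded carries, in the spirit of Kari's tilings [Kar]. It also uses the classical argument that bounded ergodic sums give a coboundary [B].

**Proof.** Suppose that the set is closed. We show that $2+2\cos2\pi a$ is an eigenvalue of the adjacency operator of $\mathcal G$ for every $a\in(0,\frac12)$. This is impossible: by (1) the operator is bounded and self-adjoint on the separable space $L^2(\mu)$, so it has only countably many eigenvalues.

*Colouring the grids.* Fix $a$, and put $\alpha=\lfloor an\rfloor/n$ and $\ell(i)=\lfloor\alpha i\rfloor$. Give the vertex $(i,j)$ the colour $(z,u,u',b)\in(\mathbb Z/3)^2\times\{0,1\}^3$, where

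$$z=(i,j)\bmod 3,\qquad u=\ell(i+1)-\ell(i),\qquad u'=\ell(j+1)-\ell(j),$$
$$b=\ell(i+j)-\ell(i)-\ell(j).$$

This $72$-colouring is well defined modulo $n$. The means of $u$, $u'$ and $uu'$ are $\alpha$, $\alpha$ and $\alpha^2$.

Every vertex $x$ has exactly four neighbours, with $z$-values $z(x)\pm(1,0)$ and $z(x)\pm(0,1)$. Let $Sx$ and $Tx$ be the neighbours with values $z(x)+(1,0)$ and $z(x)+(0,1)$. Then

$$ST=TS,\qquad u\circ T=u,\qquad u'\circ S=u',\qquad u-u'=b\circ T-b\circ S. \tag{3}$$

*Passing to $\mathcal G$.* The neighbour rule and (3) can be checked on coloured $2$-balls. Being closed, $Q_{\mathcal G,2,72}$ contains every limit point of the statistics of these colourings. So $\mathcal G$ has a colouring that obeys the same rules almost everywhere and satisfies

$$\int u\,d\mu=\int u'\,d\mu=a,\qquad \int uu'\,d\mu=a^2. \tag{4}$$

By (1), the neighbours of a null set form a null set. After discarding a null union of components, the rules hold everywhere. Then $S$ and $T$ are commuting Borel bijections, and the neighbours of $x$ are $S^{\pm1}x$ and $T^{\pm1}x$.

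Applying (1) with $A=\{z=t\}$ and $B\subseteq\{z=t+(1,0)\}$ gives $\mu(S^{-1}B)=\mu(B)$. Thus $S$ preserves $\mu$, and likewise so does $T$.

*Constructing the eigenfunction.* Put

$$U_m=\sum_{i=0}^{m-1}(u-a)\circ S^i,\qquad U'_m=\sum_{j=0}^{m-1}(u'-a)\circ T^j.$$

Compose the last identity of (3) with $S^iT^j$ and sum over $i,j\ge0$ with $i+j=m-1$. The right side telescopes, giving

$$U_m-U'_m=b\circ T^m-b\circ S^m.$$

By (3), the product of $(u-a)\circ S^i$ and $(u'-a)\circ T^j$ equals $\bigl((u-a)(u'-a)\bigr)\circ S^iT^j$. Its integral is $0$ by (4). So $U_m$ and $U'_m$ are orthogonal, and

$$\|U_m\|_2\le\|U_m-U'_m\|_2\le1.$$

The averages $h_N=(U_1+\dots+U_N)/N$ therefore lie in the unit ball of real $L^2(\mu)$. They satisfy

$$h_N\circ T=h_N,\qquad h_N-h_N\circ S=u-a-\tfrac1N\,U_N\circ S.$$

A weak limit point $h$ then satisfies $h\circ T=h$ and $h\circ S=h-u+a$. Since $u$ is integer-valued, the function $\varphi=e^{2\pi\mathrm i h}$ satisfies $\varphi\circ T=\varphi$ and $\varphi\circ S=e^{2\pi\mathrm i a}\varphi$. As $|\varphi|=1$, it is an eigenfunction of the adjacency operator with eigenvalue $2+2\cos2\pi a$. $\blacksquare$

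## References

[AE] M. Abért and G. Elek, *The space of actions, partition metric and combinatorial rigidity*, arXiv:1108.2147.

[AF] V. Alekseev and M. Finn-Sell, *Sofic boundaries of groups and coarse geometry of sofic approximations*, arXiv:1608.02242.

[B] F. E. Browder, *On the iteration of transformations in noncompact minimal dynamical systems*, Proc. Amer. Math. Soc. 9 (1958).

[BR] B. Bollobás and O. Riordan, *Sparse graphs: metrics and random models*, Random Structures Algorithms 39 (2011).

[C] A. Carderi, *Ultraproducts, weak equivalence and sofic entropy*, arXiv:1509.03189.

[CGS] A. Carderi, D. Gaboriau and M. de la Salle, *Non-standard limits of graphs and some orbit equivalence invariants*, arXiv:1812.00704.

[E] G. Elek, *Note on limits of finite graphs*, Combinatorica 27 (2007), 503–507.

[F] Z. Frolík, *Fixed points of maps of βN*, Bull. Amer. Math. Soc. 74 (1968).

[HLS] H. Hatami, L. Lovász and B. Szegedy, *Limits of locally-globally convergent graph sequences*, Geom. Funct. Anal. 24 (2014), 269–296; arXiv:1205.4356.

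[Kar] J. Kari, *A small aperiodic set of Wang tiles*, Discrete Math. 160 (1996).

[Kat] M. Katětov, *A theorem on mappings*, Comment. Math. Univ. Carolinae 8 (1967).

[L1] L. Lovász, *Large Networks and Graph Limits*, AMS Colloquium Publications 60, 2012.

[L2] L. Lovász, *Compact graphings*, arXiv:1902.09573.

[T] R. Thornton, *Limits of sparse hypergraphs*, arXiv:2410.17483.

[TD] R. D. Tucker-Drob, *Weak equivalence and non-classifiability of measure preserving actions*, arXiv:1202.3101.
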